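\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\de}{\mathrel{\mathop:}=}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\title[Zeros of the Thue--Morse Dirichlet series]{Density of the zeros of the Thue--Morse Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1985, Allouche and Cohen showed that the Dirichlet series of the Thue--Morse sequence is entire and vanishes at the non-positive integers and at the integer multiples of $2\pi\ie/\log 2$. It was asked whether these are all of its zeros. We prove that there are $(\frac14\log 2+o(1))r^2$ zeros in the disc $|s|\leq r$, and that they are equidistributed over its left half. We also show that $\Re\{s\}=1/2$ is a critical line: the number of zeros to its right up to height $T$ has order $T\log T$, and their distances from it add up to $(1+o(1))(T/4\pi)\log\log T$.
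\end{abstract}

\maketitle

\section{Introduction}

Let $\ep_n$ be $1$ or $-1$ according as the sum of the binary digits of $n$ is even or odd, and for $s=\sigma+\ie t$ with $\sigma>1$ put
\[
f(s)\de\sum_{n=0}^{\infty}\frac{\ep_n}{(n+1)^s}.
\]
Allouche and Cohen \cite{AC} continued $f$ to an entire function. We write $\rho=\beta+\ie\gamma$ for its zeros, counted with multiplicity. Let $n(r)$ be the number of zeros with $|\rho|\leq r$, and $N(\sigma,T)$ the number with $\beta>\sigma$ and $0<\gamma\leq T$.

Two families of zeros were found in \cite{AC}, the trivial zeros $0,-1,-2,\ldots$ and the points $2\pi\ie k/\log 2$ with integer $k$. The question whether $f$ has any others, an analogue of the Riemann Hypothesis, goes back to that paper; see also the survey \cite{Allouche}. Later work includes the continuation of all automatic Dirichlet series by Allouche, Mend\`es France and Peyri\`ere \cite{AMP}, and the study by Alkauskas \cite{Alkauskas} of the series of strongly $q$-multiplicative functions and their functional equations. The two families give $n(r)\gg r$. We know of no earlier result which determines the order of $n(r)$, or the order of the number of zeros in a wide vertical strip.

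Our first result shows that the two families make up a vanishing proportion of the zeros, and locates the rest.

\begin{theorem}
\label{thm:area}
Let $\Omega\subset\C$ be a bounded set whose boundary has area zero. As $r\to\infty$, the number of zeros of $f$ in $r\Omega$ is
\[
\frac{\log 2}{2\pi}\,\mathrm{area}\left(\Omega\cap\{\sigma<0\}\right)r^2+o\left(r^2\right).
\]
In particular, $n(r)\sim\frac14r^2\log 2$.
\end{theorem}

Theorem \ref{thm:area} says nothing about any fixed vertical strip, and one could still hope that $f$ has no zeros to the right of the imaginary axis. This also fails. The distinguished line turns out to be $\sigma=1/2$.

\begin{theorem}
\label{thm:density}
As $T\to\infty$, we have
\begin{equation}
\label{eq:sum}
\sum_{\substack{0<\gamma\leq T\\ \beta>1/2}}\left(\beta-\frac12\right)\sim\frac{T}{4\pi}\log\log T.
\end{equation}
For every $\eta>0$ there is $K\geq2$ such that
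\begin{equation}
\label{eq:density}
(1-\eta)\frac{T}{4\pi\delta}\leq N\left(\frac12+\delta,T\right)\ll\frac{T}{\delta}\log\frac{2}{\delta}
\end{equation}
whenever $T\geq3$ and $K/\log T\leq\delta\leq1/K$. The upper bound holds, with an absolute constant, for all $\delta\in(0,1]$.
\end{theorem}

For the Riemann zeta-function the sum in \eqref{eq:sum} was shown to be $O(T\log\log T)$ by Littlewood and $O(T)$ by Selberg, see \cite[Chapter IX]{Titchmarsh}. For $f$, Littlewood's bound is attained, constant included. Together, \eqref{eq:sum} and \eqref{eq:density} give the following.

\begin{corollary}
\label{cor:density}
For every $\eta>0$, the set of $\delta\in[1/\log T,1]$ with
\[
\left|\frac{4\pi\delta}{T}N\left(\frac12+\delta,T\right)-1\right|>\eta
\]
has measure $o(\log\log T)$ with respect to $\mathrm{d}\delta/\delta$. Moreover, there is $c>0$ such that for each fixed $\sigma\leq1/2$, as $T\to\infty$,
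\begin{equation}
\label{eq:strip}
cT\log T\leq N(\sigma,T)\leq(1+o(1))\frac{T}{2\pi}\log T.
\end{equation}
Hence $N(\sigma,T)=O(T)$ if and only if $\sigma>1/2$.
\end{corollary}

We do not obtain an asymptotic formula in \eqref{eq:strip}, nor do we show that the exceptional values of $\delta$ are absent.

The proof of Theorem \ref{thm:area}, in Section \ref{sec:left}, compares $\Gamma(s)f(s)$ with the product of $2^{s(s+1)/2}$ and a periodic function. The upper bounds in Theorem \ref{thm:density} come from Littlewood's lemma and a mean square estimate. For the lower bounds we show that $f$, magnified near $\sigma=1/2$ at a random height, has the zeros of a Gaussian analytic function (Theorem \ref{thm:gaf}). The arithmetic input is the evaluation of all moments in Proposition \ref{prop:moments}, which occupies Section \ref{sec:corr}. Theorem \ref{thm:density} and Corollary \ref{cor:density} are deduced in Section \ref{sec:line}.

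\section{Zeros in the left half-plane}
\label{sec:left}

\subsection{Reduction to a periodic function}

For $x>0$ define
\[
P(x)\de\prod_{j\geq0}\left(1-e^{-2^jx}\right)=\sum_{n\geq0}\ep_ne^{-nx},\qquad
E(x)\de\prod_{j\geq1}\frac{1-e^{-x/2^j}}{x/2^j},
\]
and $\Phi\de PE$. Completing a product of this kind to a two-sided one is a classical device, compare de Bruijn \cite{deBruijn} and, for the present series, \cite{Alkauskas}. We have $0<\Phi\leq1$ and $\Phi(x)=x\Phi(2x)$. Iterating this relation shows that $\Phi$ decays faster than any power at $0$ and at $\infty$. Therefore
\[
G(s)\de\int_0^\infty\Phi(x)x^{s-1}\dif{x}
\]
is entire and satisfies $G(s+1)=2^{s+1}G(s)$. In other words,
\begin{equation}
\label{eq:Psi}
G(s)=2^{s(s+1)/2}\Psi(s),\qquad \Psi(s+1)=\Psi(s).
\end{equation}

\begin{lemma}
\label{lem:compare}
Uniformly for $\sigma\leq-1$ we have
\[
\Gamma(s)f(s)=G(s)\left(1+O\left(2^{\sigma/2}\right)\right)+O(1).
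\]
\end{lemma}

\begin{proof}
The function $E$ is entire and has no zeros in $|x|<4\pi$. Thus $e^{-x}/E(x)=\sum_{j\geq0}b_jx^j$ for $|x|\leq1$, where $b_0=1$ and $\sum|b_j|<\infty$. Let $J\de\lfloor|\sigma|\rfloor$. Since $\Gamma(s)f(s)$ is the Mellin transform of $e^{-x}P(x)$,
\[
\Gamma(s)f(s)-\sum_{j<J}b_jG(s+j)=\int_0^\infty\Bigl(e^{-x}P(x)-\Phi(x)\sum_{j<J}b_jx^j\Bigr)x^{s-1}\dif{x}.
\]
The integrand is $\ll\Phi(x)x^{J+\sigma-1}\leq\Phi(x)x^{-2}$ for $x\leq1$, and $\ll x^{J+\sigma-2}\leq x^{-2}$ for $x\geq1$. So the integral is $O(1)$. It remains to note that $G(s+j)=2^{js+j(j+1)/2}G(s)$, and that the factor has modulus at most $2^{j\sigma/2}$ for $j<J$.
\end{proof}

\subsection{The size of $\Psi$}

The product $E$ is the Laplace transform of the density $p$ of $\sum_{j\geq1}2^{-j}U_j$, where the $U_j$ are independent and uniform on $[0,1]$; see Fabius \cite{Fabius}. This density is continuous and supported on $[0,1]$. Also $p(v)\ll v^3$, because it is a convolution of four bounded densities on the positive axis. Hence $\Phi$ is the Laplace transform of the bounded function
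\[
\varphi(v)\de\sum_{n\geq0}\ep_np(v-n),
\]
and for $2\leq\sigma\leq3$ we have
\begin{equation}
\label{eq:M}
G(s)=\Gamma(s)M(s),\qquad M(s)\de\int_0^\infty\varphi(v)v^{-s}\dif{v}\ll1.
\end{equation}
We need to know that $M$ is not small throughout a long interval.

\begin{lemma}
\label{lem:gap}
Fix $\eta>0$. For all large $T$ there is $t\in[T,(1+\eta)T]$ such that $|M(2+\ie t)|\gg_\eta T^{-2}$.
\end{lemma}

\begin{proof}
Let $\varphi^*(w)\de\sum_{n\geq0}\ep_n\left(p(w-n)-p(w+1+n)\right)$. This function is real, bounded and not constant, so the support of its Fourier transform contains some $\xi>0$. Choose $\lambda>0$ with $1<\lambda\xi<1+\eta$. Then there is a smooth $\psi$, compactly supported in $(1,1+\eta)$, with
\[
\int_{-\infty}^{\infty}\varphi^*(w)\widehat{\psi}(w/\lambda)\dif{w}\neq0,\qquad\widehat{\psi}(y)\de\int\psi(u)e^{-\ie uy}\dif{u}.
\]
Take $V=4^Lm$, where $4^L\asymp\sqrt{T}$, $m$ is odd and $V/T\to\lambda$. For $0\leq n<4^L$ we have $\ep_{V+n}=\ep_m\ep_n$ and $\ep_{V-1-n}=-\ep_m\ep_n$. Thus $\varphi(V+w)=\ep_m\varphi^*(w)$ for $|w|\leq4^L$. Now
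\[
T\int M(2+\ie t)V^{\ie t}\psi\left(\frac tT\right)\mathrm{d}t=\int_0^\infty\varphi(v)\frac{T^2}{v^2}\,\widehat{\psi}\left(T\log\frac vV\right)\mathrm{d}v.
\]
The range $v\notin[V/2,2V]$ contributes $o(1)$, since $\widehat\psi$ decays rapidly. In the remaining range put $v=V+w$; the integrand is then $\ll(1+|w|)^{-2}$. By dominated convergence the right-hand side, multiplied by $\ep_m$, tends to $\lambda^{-2}\int\varphi^*(w)\widehat{\psi}(w/\lambda)\dif{w}\neq0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:area}}
\label{sec:proofarea}

We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander}. A sequence of subharmonic functions on $\C$ which is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. If $u$ is continuous, then along this subsequence the upper limit of the suprema over a compact set is at most the supremum of $u$ there.

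Put $\kappa\de\frac12\log2$ and $u_r(s)\de r^{-2}\log|\Psi(rs)|$. By \eqref{eq:Psi} and \eqref{eq:M} we have $\log|\Psi(s)|\leq\kappa t^2+O(1)$ for $2\leq\sigma\leq3$, and so everywhere. At the points $2+\ie t$ provided by Lemma \ref{lem:gap}, and at their conjugates, Stirling's formula gives $\log|\Psi|\geq\kappa t^2-O(|t|)$. Thus the compactness theorem applies to $u_r$. Any limit $u$ satisfies $u\leq\kappa t^2$. It is invariant under real translations, since $u_r$ has period $1/r$, so it is a convex function of $t$ alone and is continuous. The lower bound, with $\eta\to0$, then shows that $u=\kappa t^2$. By \eqref{eq:Psi},
\begin{equation}
\label{eq:Glimit}
r^{-2}\log|G(rs)|\longrightarrow\kappa\sigma^2\quad\text{in }L^1_{\mathrm{loc}}(\C).
\end{equation}

Next we record a bound in vertical strips. Group the terms of the series for $f$ into consecutive blocks of length $2^L$. The sum over the $m$th block is an $L$-fold difference of $x^{-s}$, and is $\ll(1+|s|)^Lm^{-\sigma-L}$. Take $L>A+1$, and use this for $m>|t|+2$ and the trivial bound otherwise. We get
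\begin{equation}
\label{eq:growth}
f(s)\ll_A(|t|+2)^{1+A}\qquad(\sigma\geq-A,\ A>0).
\end{equation}

Let $v_r(s)\de r^{-2}\log|f(rs)|$. By Lemma \ref{lem:compare} and \eqref{eq:growth}, these functions are locally bounded above. For $\sigma>0$ we have $f(rs)\to1$, so $v_r\to0$. For $\sigma<0$ the limit in \eqref{eq:Glimit} is positive, and $r^{-2}\log|\Gamma(rs)|\to0$ off the real axis. Lemma \ref{lem:compare} therefore shows that $v_r\to\kappa\sigma^2$ locally in measure in the left half-plane. By compactness, $v_r\to\kappa\min(\sigma,0)^2$ in $L^1_{\mathrm{loc}}(\C)$. Applying $(2\pi)^{-1}\Delta$, we find that the measure with mass $r^{-2}$ at each point $\rho/r$ converges vaguely to $(\log2)/(2\pi)$ times the area measure on $\sigma<0$. This proves Theorem \ref{thm:area}. \qed

\section{Multiplicative correlations of the Thue--Morse sequence}
\label{sec:corr}

From $\ep_{2m}=\ep_m$ and $\ep_{2m+1}=-\ep_m$ we obtain
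\begin{equation}
\label{eq:g}
g(s)\de\left(1+2^{-s}\right)f(s)=\sum_{m\geq0}\frac{\ep_m}{(2m+1)^s}=\sum_{n\geq1}\frac{a(n)}{n^s},
\end{equation}
where $a(n)=-\ep_n$ for odd $n$ and $a(n)=0$ for even $n$. The partial sums of $a(n)$ are bounded, and $f$ and $g$ have the same zeros in $\sigma>0$. In this section we show that, with the factor at $2$ removed, the coefficients have no further multiplicative structure. We write $n\sim N$ for $N\leq n<2N$, and $e(x)=e^{2\pi\ie x}$.

\subsection{Two fixed multipliers}

The first lemma is known in a much stronger form, see Dartyge and Tenenbaum \cite{DT}. We include a short proof.

\begin{lemma}
\label{lem:fixed}
If $q<q'$ are odd positive integers, then $\sum_{n\leq N}a(qn)a(q'n)=o(N)$.
\end{lemma}

\begin{proof}
Let $c(n)\de\ep_{qn}\ep_{q'n}$. Since $c(2n)=c(n)$, it is enough to show that $c$ has mean value zero.

We first find $n_0$ with $c(n_0)=-1$. Suppose that $c$ is identically $1$, and choose integers $u,L$ with $1/q'<u/2^L<\min(1/q,2/q')$. Taking $n=2^Lm+u$ shows that $\ep_{qm}\ep_{q'm+1}$ does not depend on $m\geq0$, and hence neither does $\ep_{q'm}\ep_{q'm+1}$. But the last product is $-1$ for $m=0$ and $1$ when $q'm\equiv1\pmod4$, a contradiction.

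Take $w$ with $2^w>q'n_0$, and cut the lowest $2wJ$ binary digits of $n$ into $J$ blocks of length $2w$. Call a block special if its value is $0$ or $2^wn_0$. When $n$ is multiplied by $q$ or $q'$, the digits produced by the parts of $n$ below, in and above a special block do not overlap. So exchanging the two values in the first special block is an involution which reverses the sign of $c(n)$. The integers with no special block have density $(1-2^{1-2w})^J$, which tends to $0$ as $J\to\infty$.
\end{proof}

\subsection{A bilinear estimate}

We need a Type II bound which saves a power of the shorter variable, however short it is. The method is that of Mauduit and Rivat \cite{MR}.

\begin{lemma}
\label{lem:bilinear}
There is an absolute constant $c_0>0$ with the following property. If $1\leq M\leq N$, and $\alpha_m$, $\beta_n$ are supported on odd integers and bounded by $1$, then
\[
S\de\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\ep_{mn}\ll M^{1-c_0}N.
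\]
\end{lemma}

\begin{proof}
We may assume that $M$ is large. Let $R\de\lceil M^{1/1000}\rceil$, and choose $\lambda$ with $2MR^2\leq2^\lambda<4MR^2$. The Cauchy--Schwarz inequality in $m$ and van der Corput's inequality in $n$ give
\[
|S|^2\ll\frac{M^2N^2}{R}+\frac{MN}{R}\sum_{\substack{0<r<R\\ r\text{ even}}}S_r,\qquad
S_r\de\sum_{\substack{n\sim N\\ n\text{ odd}}}\Bigl|\sum_{m\sim M}\ep_{m(n+r)}\ep_{mn}\Bigr|.
\]
It suffices to prove $S_r\ll MN/R$.

The product $\ep_{m(n+r)}\ep_{mn}$ is unchanged when both indices are reduced modulo $2^\lambda$, unless $(mn,m(n+r)]$ contains a multiple of $2^\lambda$. For each $m$ this happens for $\ll R(MN2^{-\lambda}+1)\ll N/R$ values of $n$. So we may replace $\ep_x$ by
\[
\ep_{x\bmod2^\lambda}=\sum_{h\bmod2^\lambda}F(h)e\left(\frac{hx}{2^\lambda}\right),\qquad|F(h)|=\prod_{j=1}^{\lambda}\left|\sin\frac{\pi h}{2^j}\right|.
\]
Sum over the binary digits of $h$ from the top, two at a time. Each step produces a factor
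\[
|\sin x|\sqrt{1+|\sin x|}+|\cos x|\sqrt{1+|\cos x|}\leq\sqrt{2+\sqrt2},
\]
and this gives the first of the bounds
\begin{equation}
\label{eq:F}
\Bigl(\sum_h|F(h)|\Bigr)^2\ll2^{8\lambda/9},\qquad
\sum_{h\equiv h_0\,(2^i)}|F(h)|^2=\prod_{j=1}^{i}\sin^2\frac{\pi h_0}{2^j}\ll2^{-i/3}.
\end{equation}
The second holds for $i\leq\lambda$, by $\sin^2x+\cos^2x=1$ and $|\sin x\sin2x|<0.77$.

Completing the sum over $m$ modulo $2^\lambda$, we bound it by $2^\lambda\sum_\ell c_\ell B_\ell(n)$. Here the $c_\ell\geq0$ do not depend on $n$, $\sum_\ell c_\ell\ll\lambda$, and
\[
B_\ell(n)\de\sum_{h\bmod2^\lambda}\left|F(h)F\left(-h-\bar{n}(\ell+hr)\right)\right|,\qquad n\bar{n}\equiv1\pmod{2^\lambda}.
\]
We average $B_\ell(n)$ over the odd residues $n$. Let $J\de\lfloor\lambda/18\rfloor$. If $2^J\nmid\ell+hr$, then $\bar{n}(\ell+hr)$ takes each value with frequency at most $2^{J-\lambda}$. By \eqref{eq:F}, these $h$ contribute $\ll2^{J-\lambda/9}\leq2^{-\lambda/18}$ to the average. The other $h$ lie in one class modulo some $2^i\geq2^J/R$. For fixed $n$ the argument of the second factor is an injective function of $h$, because $n+r$ is odd. By the Cauchy--Schwarz inequality and \eqref{eq:F}, these $h$ contribute $\ll2^{-i/6}$. So the average is $\ll RM^{-1/108}$.

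Each residue class contains $\ll R^2N2^{-\lambda}$ integers $n\sim N$, since $N\geq M$. Altogether,
\[
S_r\ll\frac{MN}{R}+\lambda R^5M^{-1/108}MN\ll\frac{MN}{R}.\qedhere
\]
\end{proof}

\subsection{Diagonal sums}

Sums of the following kind are the moments of a weighted sum of a random multiplicative function. For central limit theorems in that setting, see Soundararajan and Xu \cite{SX}.

\begin{proposition}
\label{prop:moments}
Let $k+l\geq1$, let $z_1,\ldots,z_k,w_1,\ldots,w_l$ have positive real parts, and put
\[
D(\delta)\de(2\delta)^{\frac{k+l}{2}}\sum_{n_1\cdots n_k=m_1\cdots m_l}\ \prod_{i=1}^k\frac{a(n_i)}{n_i^{1/2+\delta z_i}}\prod_{j=1}^l\frac{a(m_j)}{m_j^{1/2+\delta w_j}}.
\]
Then $D(\delta)$ is bounded for $0<\delta\leq1$, uniformly in the imaginary parts of the $z_i$ and $w_j$. As $\delta\to0$, it tends to $0$ if $k\neq l$, and to
\begin{equation}
\label{eq:wick}
\sum_{\pi\in S_k}\prod_{i=1}^k\frac{1}{z_i+w_{\pi(i)}}
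\end{equation}
if $k=l$.
\end{proposition}

\begin{proof}
The case $kl=0$ is trivial, so let $k,l\geq1$. We use the standard parametrisation of the equation by matrices. Every solution has a unique representation $n_i=\prod_jx_{ij}$, $m_j=\prod_ix_{ij}$ in which
\begin{equation}
\label{eq:coprime}
\gcd\left(x_{ij},x_{i'j'}\right)=1\quad\text{whenever }i<i'\text{ and }j>j'.
\end{equation}
Indeed, for each prime the exponents must form the monotone coupling of the given row and column sums. Only odd entries matter, and $x_{ij}$ carries the weight $x_{ij}^{-1-\delta(z_i+w_j)}$. Let $\theta>0$ be the least real part of the $z_i$ and $w_j$.

Split the matrices into boxes $x_{ij}\sim X_{ij}$, where the $X_{ij}$ are powers of $2$. In each row and each column of $(X_{ij})$ take the second largest entry, and let $Y$ be the greatest of these, with $Y=1$ if $k=l=1$. We claim that the sum over a box is
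\begin{equation}
\label{eq:box}
\ll Y^{-c_0/2}\prod_{i,j}X_{ij}^{-\theta\delta}.
\end{equation}
By symmetry, suppose that $Y$ comes from row $i$, and fix all entries outside this row. Neither a column nor a condition \eqref{eq:coprime} involves two entries of the row. So the summand is $\ep_{n_i}$ times a product of functions of the single entries $x_{ij}$. Take the entry with the longest range as one variable, and the product of the others as the second. Both are at least $Y$. The second is at most $(2Y)^l$, so each of its values has $\ll Y^{c_0/2}$ representations. Now \eqref{eq:box} follows from Lemma \ref{lem:bilinear}.

Each row and each column contains at most one $X_{ij}>Y$, and summing $X_{ij}^{-\theta\delta}$ over the powers of $2$ gives $O(1/\delta)$. Hence the boxes with a given $Y$ contribute
\[
\ll\delta^{\frac{k+l}{2}-\min(k,l)}\,Y^{-c_0/2}(\log2Y)^{kl}
\]
to $D(\delta)$. This proves the boundedness, and the limit for $k\neq l$.

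Let $k=l$, and fix a large power $R$ of $2$. The boxes with $Y>R$ contribute $O(R^{-c_0/3})$. In the other boxes each row and column has at most one entry $\geq2R$. Matrices with fewer than $k$ such entries contribute $O_R(\delta)$. For the rest, the large entries are $y_i=x_{i\pi(i)}$ for a permutation $\pi$. Fix $\pi$ and the small entries, for which there are $O_R(1)$ choices. Then $n_i=q_iy_i$ and $m_{\pi(i)}=q_i'y_i$ with fixed odd $q_i,q_i'$.

Suppose that $q_i\neq q_i'$ for some $i$. If we impose \eqref{eq:coprime} only at the primes up to $Q>2R$, the contribution to $D(\delta)$ changes by $O(1/Q)$. By inclusion and exclusion, what remains is a finite linear combination of products of the sums
\[
2\delta\sum_{y\geq2R,\ d_i\mid y}a(q_iy)a(q_i'y)\,y^{-1-\delta(z_i+w_{\pi(i)})},
\]
with fixed odd $d_i$. Each of these is bounded. One with $q_i\neq q_i'$ tends to $0$, by Lemma \ref{lem:fixed} for $d_iq_i$ and $d_iq_i'$ and partial summation. Letting $Q\to\infty$, we see that this case contributes $o(1)$.

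We are left with solutions satisfying $m_{\pi(i)}=n_i$ for all $i$, for which the product of the coefficients is $1$. Conversely, a solution of this form in odd integers is among those left if all $n_i\geq(2R)^k$ and $\gcd(n_i,n_{i'})<2R$ for $i\neq i'$, because $x_{ij}$ divides $\gcd(n_i,m_j)$. The solutions of this form which fail one of these conditions have total weight $O(1/R)+O_R(\delta)$ in $D(\delta)$. Since
\[
2\delta\sum_{n\text{ odd}}n^{-1-\delta z}\longrightarrow\frac1z,
\]
we obtain \eqref{eq:wick} by letting $\delta\to0$ and then $R\to\infty$.
\end{proof}

\section{Zero density near the critical line}
\label{sec:line}

\subsection{The mean square and Littlewood's lemma}

Let $1/2\leq\sigma\leq2$ and $T\geq3$. The sum $A(x)\de\sum_{T<n\leq x}a(n)$ is bounded, so Plancherel's theorem gives
\[
\int_{-\infty}^{\infty}\Bigl|\sum_{n>T}\frac{a(n)}{n^s}\Bigr|^2\frac{\mathrm{d}t}{|s|^2}=2\pi\int_T^\infty\frac{|A(x)|^2}{x^{2\sigma+1}}\dif{x}\ll T^{-2\sigma}.
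\]
Combining this with the mean value theorem for Dirichlet polynomials, we obtain for any numbers $\omega_n$ that
\begin{equation}
\label{eq:meansquare}
\frac1T\int_0^T\Bigl|g(s)-\sum_{n\leq T}\frac{\omega_na(n)}{n^s}\Bigr|^2\mathrm{d}t\ll\sum_{n\leq T}\frac{|1-\omega_n|^2}{n^{2\sigma}}+1.
\end{equation}

We have $g(s)=1+O(3^{-\sigma})$ for large $\sigma$, and $g$ satisfies \eqref{eq:growth}. Littlewood's lemma and the usual bound for the argument, see \cite[\S9.4 and \S9.9]{Titchmarsh}, therefore give
\begin{equation}
\label{eq:littlewood}
2\pi\int_\sigma^\infty N(u,T)\dif{u}\leq\int_0^T\log|g(\sigma+\ie t)|\dif{t}+O_A(\log T)
\end{equation}
for $\sigma\geq-A$. Using the concavity of the logarithm and \eqref{eq:meansquare} with $\omega_n=0$, we conclude that for $0\leq\delta\leq1$,
\begin{equation}
\label{eq:upper}
\int_{\frac12+\delta}^\infty N(u,T)\dif{u}\leq\frac{T}{4\pi}\log\min\left(\frac1\delta,\log T\right)+O(T).
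\end{equation}

\subsection{A Gaussian limit}

Let $B$ be a complex Brownian motion with $\E|B(u)|^2=u$, and define
\[
\mathcal{G}(z)\de\int_0^\infty e^{-uz}\dif{B(u)},\qquad\Re\{z\}>0.
\]
This is a Gaussian analytic function with covariance $\E\,\mathcal{G}(z)\overline{\mathcal{G}(w)}=1/(z+\bar{w})$. Such functions are known to be the scaling limits of Dirichlet series with independent random coefficients, see \cite{BDIM}. Here the coefficients are fixed and only the height is random.

\begin{theorem}
\label{thm:gaf}
Suppose that $\delta\to0$ and $\delta\log T\to\infty$, and let $t$ be uniformly distributed on $[0,T-1]$. Then
\[
\mathcal{H}(z)\de\sqrt{2\delta}\;g\left(\tfrac12+\delta z+\ie t\right)
\]
converges in distribution to $\mathcal{G}(z)$, in the topology of locally uniform convergence on $\Re\{z\}>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:meansquare}, $\E|\mathcal{H}(z)|^2$ is bounded on compact sets. The mean value inequality and Montel's theorem then give tightness. So it is enough to consider finite-dimensional distributions.

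Fix $L\geq1$ and let $\omega(u)\de\max(1-|u|/L,0)$. Then $\omega(u)=\int e^{-\ie uy}\dif{\nu(y)}$ for a probability measure $\nu$, namely a Fej\'er kernel. Define
\begin{gather*}
\mathcal{H}_L(z)\de\sqrt{2\delta}\sum_{n}\frac{\omega(\delta\log n)a(n)}{n^{1/2+\delta z+\ie t}},\\
\mathcal{G}_L(z)\de\int_0^\infty\omega(u)e^{-uz}\dif{B(u)}=\int\mathcal{G}(z+\ie y)\dif{\nu(y)}.
\end{gather*}
The length of $\mathcal{H}_L$ is $e^{L/\delta}=T^{o(1)}$. Thus in any fixed joint moment of values of $\mathcal{H}_L$ and their conjugates, the off-diagonal terms contribute $T^{-1+o(1)}$. The diagonal terms form an average of the quantity $D(\delta)$ of Proposition \ref{prop:moments}, in which each argument is shifted by $\ie y$ with $y$ distributed according to $\nu$. By that proposition, dominated convergence and Wick's formula, the moment tends to the corresponding moment of $\mathcal{G}_L$. Gaussian laws are determined by their moments, so the finite-dimensional distributions of $\mathcal{H}_L$ converge to those of $\mathcal{G}_L$.

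Finally, $|1-\omega(u)|\leq u/L$ for $u\geq0$. For fixed $z$, \eqref{eq:meansquare} therefore gives
\[
\limsup\E|\mathcal{H}(z)-\mathcal{H}_L(z)|^2\ll L^{-2},
\]
and the same bound holds for $\E|\mathcal{G}(z)-\mathcal{G}_L(z)|^2$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density} and Corollary \ref{cor:density}}

By the Edelman--Kostlan formula \cite[\S2.4]{HKPV}, the expected density of zeros of $\mathcal{G}$ at $z=x+\ie y$ is
\[
\frac{1}{4\pi}\Delta\log\E|\mathcal{G}(z)|^2=\frac{1}{4\pi x^2}.
\]

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\delta$ and $T$ be as in Theorem \ref{thm:gaf}, and fix $A>1$. Denote by $Z(\mathcal{H})$ the number of zeros of $\mathcal{H}$ in the open rectangle $1<x<A$, $0<y<1$. By Hurwitz's theorem, $Z$ is lower semicontinuous at every function which is not identically zero. Theorem \ref{thm:gaf} and Fatou's lemma give
\[
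\liminf\E Z(\mathcal{H})\geq\E Z(\mathcal{G})=\frac{1}{4\pi}\left(1-\frac1A\right).
\]
A zero of $f$ is counted in $Z(\mathcal{H})$ only if $\beta>1/2+\delta$ and $0<\gamma\leq T$, and then only for $t$ in an interval of length $\delta$. Hence $\E Z(\mathcal{H})\leq\delta N(1/2+\delta,T)/(T-1)$. Letting $A\to\infty$, we get
\[
\liminf\frac{4\pi\delta}{T}N\left(\frac12+\delta,T\right)\geq1.
\]
This holds along every sequence with $\delta\to0$ and $\delta\log T\to\infty$, which is the lower bound in \eqref{eq:density}. The upper bound follows from \eqref{eq:upper} with $\delta/2$ in place of $\delta$, since $N(u,T)$ is non-increasing in $u$.

The sum in \eqref{eq:sum} equals $\int_0^\infty N(1/2+\delta,T)\dif{\delta}$. By \eqref{eq:upper} it is at most $(T/4\pi)\log\log T+O(T)$. Integrating the lower bound in \eqref{eq:density} shows that it is at least $(1-\eta)(T/4\pi)(\log\log T-2\log K)$. Since $\eta$ is arbitrary, \eqref{eq:sum} follows.
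\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Write $W(\delta)\de4\pi\delta N(1/2+\delta,T)/T$. Let $0<\eta'<\eta$, and let $K$ correspond to $\eta'$ in Theorem \ref{thm:density}. On $I\de[K/\log T,1/K]$ the function $W-1+\eta'$ is non-negative, and \eqref{eq:upper} gives
\[
\int_I\left(W(\delta)-1+\eta'\right)\frac{\mathrm{d}\delta}{\delta}\leq\eta'\log\log T+O_K(1).
\]
So the subset of $I$ on which $|W-1|>\eta$ has measure at most $(\eta'/\eta)\log\log T+O_{K,\eta}(1)$. The rest of $[1/\log T,1]$ has measure $2\log K$. Letting $\eta'\to0$ proves the first assertion.

The lower bound in \eqref{eq:strip} is \eqref{eq:density} with $\eta=1/2$ and $\delta=K/\log T$. For the upper bound, apply \eqref{eq:littlewood} on the line $\Re\{s\}=-A$ with $A>|\sigma|$, and use \eqref{eq:growth}. This gives
\[
2\pi(A+\sigma)N(\sigma,T)\leq(1+A)T\log T+O_A(T),
\]
and $A$ can be taken arbitrarily large. The last assertion follows from \eqref{eq:strip} and the upper bound in \eqref{eq:density}.
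\end{proof}

\begin{thebibliography}{HKPV09}

\bibitem[AC85]{AC}
J.-P. Allouche and H.~Cohen, {\em Dirichlet series and curious infinite products}, Bull. London Math. Soc. {\bf 17} (1985), 531--538.

\bibitem[Alk04]{Alkauskas}
G.~Alkauskas, {\em Dirichlet series associated with strongly $q$-multiplicative functions}, Ramanujan J. {\bf 8} (2004), 13--21.

\bibitem[All15]{Allouche}
J.-P. Allouche, {\em Thue, combinatorics on words, and conjectures inspired by the Thue--Morse sequence}, J. Th\'eor. Nombres Bordeaux {\bf 27} (2015), 375--388.

\bibitem[AMP00]{AMP}
J.-P. Allouche, M.~Mend\`es France, and J.~Peyri\`ere, {\em Automatic Dirichlet series}, J. Number Theory {\bf 81} (2000), 359--373.

\bibitem[BDIM23]{BDIM}
D.~Buraczewski, C.~Dong, A.~Iksanov, and A.~Marynych, {\em Limit theorems for random Dirichlet series}, Stochastic Process. Appl. {\bf 165} (2023), 246--274.

\bibitem[dB48]{deBruijn}
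N.~G. de Bruijn, {\em On Mahler's partition problem}, Indag. Math. {\bf 10} (1948), 210--220.

\bibitem[DT05]{DT}
C.~Dartyge and G.~Tenenbaum, {\em Sommes des chiffres de multiples d'entiers}, Ann. Inst. Fourier (Grenoble) {\bf 55} (2005), 2423--2474.

\bibitem[Fab66]{Fabius}
J.~Fabius, {\em A probabilistic example of a nowhere analytic $C^\infty$-function}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete {\bf 5} (1966), 173--174.

\bibitem[HKPV09]{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, {\em Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, University Lecture Series, vol.~51, American Mathematical Society, Providence, RI, 2009.

\bibitem[H\"or90]{Hormander}
L.~H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer-Verlag, Berlin, 1990.

\bibitem[MR10]{MR}
C.~Mauduit and J.~Rivat, {\em Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. (2) {\bf 171} (2010), 1591--1646.

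\bibitem[SX23]{SX}
K.~Soundararajan and M.~W. Xu, {\em Central limit theorems for random multiplicative functions}, J. Anal. Math. {\bf 151} (2023), 343--374.

\bibitem[Tit86]{Titchmarsh}
E.~C. Titchmarsh, {\em The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, New York, 1986.

\end{thebibliography}

\end{document}
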